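# The hydrodynamic limit of the Durrett–Remenik particle system holds uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Remenik proved that a branching random walk with selection of the $N$ rightmost particles converges, on bounded time intervals, to the solution of a nonlocal free boundary problem. We give a necessary and sufficient condition on the initial law for this convergence to hold, modulo translations, uniformly over all times. For light-tailed initial laws the uniform error is $(\log N)^{-2+o(1)}$. The stationary profile converges to the minimal travelling wave at the same rate. In both statements the exponent $2$ is optimal.

## 1. Results

Let $\rho$ be a probability measure on $\mathbb R$. There are $N$ particles $\eta_t(1)\ge\dots\ge\eta_t(N)$. Each gives birth at rate 1 to a child displaced according to $\rho$, and after each birth the leftmost particle is removed. Put
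$$F^N_t(x)=N^{-1}\#\{i:\eta_t(i)>x\},\qquad \gamma^N_t=\eta_t(N).$$

A *tail* is a nonincreasing right-continuous function $\mathbb R\to[0,1]$. Write $\|\cdot\|$ for the supremum norm and
$$d(F,G)=\inf_y\|F(y+\cdot)-G\|.$$
For a tail $u_0$, consider
$$u_t=\min(1,\hat u_t),\qquad \hat u_t=u_0+\int_0^t\rho*u_s\,ds. \tag{1}$$
By Picard iteration and Gronwall's lemma, (1) has a unique solution, and each $u_t$ is a tail. The flow is a semigroup, commutes with translations, preserves order, and is $e^t$-Lipschitz for $\|\cdot\|$. Since $\partial_tu=1_{\{u<1\}}\,\rho*u$, equation (1) is the integrated free boundary problem (FB′) of [DR].

### Previous results

Durrett and Remenik [DR, Theorem 1] proved $F^N\to u$ on bounded time intervals, without a rate, for symmetric absolutely continuous $\rho$ and regular initial densities. Atar [At] proved uniqueness for their free boundary problem and extended the limit theorem to $\mathbb R^d$ and inhomogeneous branching. For related systems of diffusing particles, finite-horizon limits with polynomial error bounds are in [DFPS, BF].

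For large times, [DR] constructed the travelling waves and a stationary law for the system seen from $\gamma^N_t$, and showed that the speed of the system tends to the minimal wave speed. For a discrete-time model, Bérard and Gouéré [BG] proved the Brunet–Derrida correction of order $(\log N)^{-2}$ to the speed.

The strongest results on the *profile* concern the Brownian model, the $N$-BBM. Berestycki and Tough [BT] proved, without a rate, that its stationary profile converges to the minimal wave. Berestycki, Penington and Tough [BPT] determined the domain of attraction of that wave. The proof in [BT] uses the stretching lemma for parabolic equations, which is not available for a general jump law.

### New results

The finite-horizon theorem needs no hypotheses.

**Theorem 1.** For every $\rho$, every tail $u_0$, every initial configuration and every $T>0$,
$$\mathbb E\sup_{t\le T}\|F^N_t-u_t\|\le e^T\Big(\mathbb E\|F^N_0-u_0\|+12\sqrt{T/N}\Big).$$

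For the main results put $\phi(\mu)=\int e^{\mu z}\rho(dz)$ and assume:

**(H)** $\rho$ has a nonzero absolutely continuous part, and there is $\lambda>0$ such that $\phi$ is finite near $\lambda$ and $\lambda\phi'(\lambda)=\phi(\lambda)$.

This is weaker than the assumptions under which [DR] studies travelling waves. The minimal speed is $a=\phi(\lambda)/\lambda$. Let $W$ be the tail of the wave of speed $a$ with left edge at $0$; it is constructed in Section 4.

**Theorem 2 (uniform-in-time hydrodynamic limit).** Assume (H). Let the particles start i.i.d. with law $\nu$ on $\mathbb R$, and let $u_0$ be the tail of $\nu$. The following are equivalent:

- (a) $\sup_{t\ge0}\mathbb E\,d(F^N_t,u_t)\to0$ as $N\to\infty$.
- (b) $d(u_t,W)\to0$ as $t\to\infty$.
- (c) $\int e^{\mu x}\nu(dx)<\infty$ for all $\mu\in(0,\lambda)$.

If $\int e^{\lambda x}\nu(dx)<\infty$, there are $c,C>0$ such that $d(u_t,W)\le C(\log t)^3/t$ for large $t$ and, for large $N$,
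$$\frac{c}{(\log N)^2}\le\sup_{t\ge0}\mathbb E\,d(F^N_t,u_t)\le C\frac{(\log\log N)^{13}}{(\log N)^2}.$$

**Theorem 3 (quantitative selection principle).** Assume (H). There are $c,C,N_0>0$, depending only on $\rho$, such that for $N\ge N_0$ and every deterministic or random initial configuration in $\mathbb R^N$,
$$\sup_{t\ge2(\log N)^2}\mathbb E\|F^N_t(\gamma^N_t+\cdot)-W\|\le C\frac{(\log\log N)^{13}}{(\log N)^2},$$
$$\limsup_{t\to\infty}\mathbb E\,d(F^N_t,W)\ge\frac c{(\log N)^2}.$$
In particular, under any stationary law of the system seen from its leftmost particle, $\mathbb E\|F^N(\gamma^N+\cdot)-W\|=(\log N)^{-2+o(1)}$.

Translations must be factored out in Theorem 2, because the particle system is strictly slower than $u$. The equivalence of (b) and (c) is the nonlocal counterpart of a theorem of [BPT]. To my knowledge, the uniform-in-time limit and the rates in $N$ in Theorems 2 and 3 have no known counterpart even for the $N$-BBM. I do not know whether the factor $(\log\log N)^{13}$ can be removed.

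**Plan.** The particles follow (1) for times almost of order $(\log N)^2$ (Section 3). A solution of (1) approaches $W$ if its front keeps up with its exponential tail (Sections 4 and 5). The particle front does keep up, whatever the initial configuration (Section 6). Section 7 combines these facts.

Throughout, $L=\log N$ and $\ell=\log L$. From Section 3 on, $N$ is large. Constants $c,C$ depend only on $\rho$, and on the initial law when one has been fixed.

## 2. Proof of Theorem 1

We allow particles at $-\infty$. Let $\Pi$ be a Poisson process on $(0,\infty)\times(0,1)\times\mathbb R$ with intensity $N\,ds\,d\omega\,\rho(dz)$. At a point $(s,\omega,z)$, the particle of rank $\lceil N\omega\rceil$ has a child with displacement $z$. This child lies to the right of $x$ exactly when $\omega\le F^N_{s-}(x-z)$. Hence $F^N_t=\min(1,\hat F^N_t)$, where
$$\hat F^N_t(x)=F^N_0(x)+N^{-1}\Pi\{s\le t,\ \omega\le F^N_{s-}(x-z)\}. \tag{2}$$
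In particular, the system is monotone in its initial configuration.

Condition on that configuration, fix $r>0$, and put $\delta=\|F_0^N-u_0\|+r$. Consider the deterministic sets
$$A^\pm(t,x)=\{s\le t,\ \omega\le u_s(x-z)\pm\delta e^s\}.$$
Let $Q^\pm(t,x)$ be $N^{-1}\Pi(A^\pm(t,x))$ minus its mean. That mean is within $\delta(e^t-1)$ of $\int_0^t\rho*u_s(x)\,ds$.

The sets are nested in $x$, so $Q^\pm(t,x)$ is a martingale as $x$ decreases. Also $\sup_x|Q^\pm(t,x)|$ is a submartingale in $t$. Two applications of Doob's inequality give
$$\mathbb E\sup_{t\le T,\,x}|Q^\pm(t,x)|^2\le16T/N.$$

Suppose that $|Q^\pm|\le r$ on $[0,T]\times\mathbb R$. If $\|F^N_{s-}-u_s\|\le\delta e^s$ at all birth times $s\le t$, the set in (2) lies between $A^-$ and $A^+$, so
$$\|\hat F^N_t-\hat u_t\|\le\|F^N_0-u_0\|+\delta(e^t-1)+r=\delta e^t.$$
By induction over the birth times, this holds for all $t\le T$. The exceptional probability is at most $\min(1,32T/(Nr^2))$, whose integral over $r$ is less than $12\sqrt{T/N}$. This proves the theorem, **also with $\|\hat F^N_t-\hat u_t\|$ on the left.** ∎

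## 3. Estimates in the moving frame

Assume (H) from now on. Put
$$p=\rho([0,\infty))>0,\qquad h=1_{(-\infty,0)},\qquad \kappa(\theta)=\phi(\lambda+\theta)-a(\lambda+\theta).$$
Then $\kappa(0)=\kappa'(0)=0$. For some $\theta_0\in(0,\lambda/2]$ we have $0\le\kappa(\theta)\le C\theta^2$ on $[-\lambda/2,\theta_0]$.

Let $J$ be the compound Poisson process with jump measure $e^{\lambda z}\rho(dz)$; jumps of size zero count as jumps. Let $X_t=at-J_t$, with semigroup $P_t$. Then $X$ is centred and $\mathbb Ee^{-\theta X_t}=e^{t\kappa(\theta)}$. Doob's inequality gives
$$\mathbb P\big(\sup_{r\le t}|X_r|\ge R\big)\le2e^{-\theta R+C\theta^2t}\qquad(0\le\theta\le\theta_0). \tag{3}$$
The central limit theorem, applied to blocks of length $\lceil R^2\rceil$, gives
$$\sup_x\mathbb P\big(|x+X_j|\le R\text{ for all integers }0\le j\le t\big)\le Ce^{-ct/R^2}\qquad(R\ge C). \tag{4}$$

For a solution $u$ write
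$$v_t(x)=e^{\lambda x}u_t(x+at),$$
and call $(t,x)$ *saturated* if $v_t(x)=e^{\lambda x}$.

**Lemma 4.** Let $u,u'$ be solutions. Fix $T,x$, and put $Y_s=x+X_s$ for $s\le T$.

1. $v_{T-s}(Y_s)$ is a submartingale whose drift vanishes while $(T-s,Y_s)$ is unsaturated. In particular $v_T\le P_Tv_0$.
2. For $b\ge1$, $(v_{T-s}-bv'_{T-s})_+(Y_s)$ is a submartingale.
3. Let $\zeta$ be the first time that $(T-s,Y_s)$ jumps from a point saturated for $u$. Then $1_{\{s<\zeta\}}v_{T-s}(Y_s)$ is a martingale, and $1_{\{s<\zeta\}}(v_{T-s}-v'_{T-s})_+(Y_s)$ is a submartingale.

*Proof.* Let $f$ be bounded, Borel and Lipschitz in time. Since $\lambda a=\phi(\lambda)$, the process $e^{\lambda Y_s}f_{T-s}(x+aT-J_s)$ has drift
$$e^{\lambda Y_s}(\rho*f-\partial_tf)_{T-s}(x+aT-J_s).$$
The compensated process is a true martingale because $\mathbb Ee^{\lambda X_s}=e^s$. Killing at $\zeta$ replaces $\rho*f$ by $1_{\{u<1\}}\rho*f$.

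Apply this to $f=u$ and to $f=(u-bu')_+$. The latter satisfies $\partial_tf\le1_{\{u<1\}}\rho*f$ for almost every $t$, since $u'<1$ wherever $f>0$. ∎

Put $g_t=P_t(e^{\lambda\cdot}h)$. Since $e^{\lambda y}h(y)\le e^{\pm\theta y}$,
$$g_t(x)\le e^{-\theta|x|+C\theta^2t}\qquad(0\le\theta\le\theta_0). \tag{5}$$

**Lemma 5.** For $t\ge C$, $|x|\le ct$ and $|\tau|\le1$,
$$g_t(x)\ge ct^{-1/2}e^{-Cx^2/t},\qquad \Big|\log\frac{g_{t+\tau}(x)}{g_t(x)}\Big|\le C\Big(\frac1t+\frac{x^2}{t^2}\Big).$$

*Proof.* We use the classical saddle-point method. Let $b$ be a smooth probability density supported in $[0,1]$, and put $\hat b(z)=\int e^{zy}b(y)dy$. Let $\bar h$ be the convolution of $h$ with $tb(t\,\cdot)$. For $|r-t|\le1$ put $G_r=P_r(e^{\lambda\cdot}\bar h)$. Then
$$e^{-\lambda/t}G_r(x+1/t)\le g_r(x)\le G_r(x). \tag{6}$$
By Fourier inversion, with $z=\theta+i\xi$,
$$G_r(x)=\frac1{2\pi}\int e^{r\kappa(z)-zx}\,\frac{\hat b((\lambda+z)/t)}{\lambda+z}\,d\xi.$$
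Choose $\theta$ with $\kappa'(\theta)=x/r$, so that $|\theta|\le C|x|/t$. Since $\rho$ has an absolutely continuous part,
$$\operatorname{Re}\kappa(z)\le\kappa(\theta)-c\min(\xi^2,1)$$
uniformly for small $\theta$. Also $\int|\hat b((\lambda+z)/t)|d\xi\le Ct$.

After factoring out $e^{r\kappa(\theta)-\theta x}$, the range $|\xi|>1$ therefore contributes $O(te^{-ct})$. On $|\xi|\le1$, rescale $\xi$ by $\sqrt r$ and use dominated convergence. This gives, uniformly in $\theta$,
$$G_r(x)=(1+o(1))\frac{e^{r\kappa(\theta)-\theta x}}{(\lambda+\theta)\sqrt{2\pi r\kappa''(\theta)}}.$$

Differentiating the integral in $r$ or $x$, with the contour fixed, inserts a factor $\kappa(z)$ or $-z$. For $|\xi|\le1$ these factors are $O(\theta^2+\xi^2)$ and $O(1)$ respectively. For $|\xi|>1$ both are $O(|\xi|)$. Hence $|\partial_r\log G|\le C(\theta^2+1/t)$ and $|\partial_x\log G|\le C$. Now use (6). ∎

**Lemma 6.** There is a constant $A$ such that, if $t\ge A$, $A\log t\le z\le\sqrt t$, $0<q\le1$ and $u_0\ge qh$, then
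$$u_t(at-z)\ge t^{-A}\min(1,qe^{\lambda z}).$$

*Proof.* Put $n=\lceil t\rceil$. By (3), we can choose $b=C\log t$ with $n\,\mathbb P(\sup_{r\le1}|X_r|\ge b)\le t^{-2}$. By monotonicity we may take $u_0=q'h$, where $q'=\min(q,e^{-\lambda(z+b)})$. Then $v\le q'$, so saturated points have $x\le-z-b$. With $f(y)=e^{\lambda(y-z)}1_{\{y<z\}}$, Lemma 4(1) gives
$$v_t(-z)\ge q'\,\mathbb E\big[f(X_t);\ \inf_{r\le t}X_r>-b\big].$$

Cut $[0,t]$ into $n$ equal intervals. If $X_t\ge0$, some cyclic permutation of the $n$ increments has all partial sums nonnegative. By exchangeability and Lemma 5, the last expectation is at least
$$n^{-1}\mathbb E[f(X_t);X_t\ge0]-t^{-2}\ge n^{-1}\big(g_t(-z)-e^{-\lambda z}\big)-t^{-2}\ge ct^{-3/2},$$
provided $A$ is large. Finally, $u_t(at-z)=e^{\lambda z}v_t(-z)$. ∎

Since $\rho*u\ge pu$, we have
$$u_{t+s}\ge\min(1,e^{ps}u_t). \tag{7}$$
With Lemma 6, this shows that every nonzero solution satisfies
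$$u_t(at-C\log t)=1\quad\text{for all large }t. \tag{8}$$

**Lemma 7.** Suppose that $u_0\le qe^{-\lambda\cdot}$ for some $q>0$, and that either $F^N_0=u_0$ or the particles start i.i.d. with tail $u_0$. Then for $0<\beta\le1/2$,
$$\mathbb E|F^N_t-u_t|(x+at)\le C(1+t)e^{C\beta^2t}N^{-\beta}(qe^{-\lambda x})^{1-\beta}. \tag{9}$$
If moreover $q\le L^4$ and $t\le T_N:=L^2/\ell^4$, then with $x_0=at-\ell^3$,
$$\sup_{x\ge x_0}\mathbb E|F^N_t-u_t|(x)\le L^{-8},\qquad \mathbb E\|F^N_t-u_t\|\le CL^{-4}+1-u_t(x_0). \tag{10}$$

*Proof.* By (2), $\hat F^N_t=F^N_0+\int_0^t\rho*F^N_s\,ds+M_t$, where $NM_t(x)$ is a compensated counting process. Put $\psi_t(x)=qe^{-\lambda(x-at)}$, so that $\psi_t=\psi_0+\int_0^t\rho*\psi_s\,ds$. Taking expectations and iterating gives $\mathbb EF^N_t\le\psi_t$. Therefore
$$\mathbb E|M_t|\le\min\big(2\psi_t,\sqrt{\psi_t/N}\big)\le2N^{-\beta}\psi_t^{1-\beta}.$$
The same bound holds for $\mathbb E|F_0^N-u_0|$.

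Let $\mu=\lambda(1-\beta)$ and $D(t)=\sup_xe^{\mu x}\mathbb E|F^N_t-u_t|(x)$, which is locally bounded. Since $\min(1,\cdot)$ is 1-Lipschitz,
$$D(t)\le4N^{-\beta}q^{1-\beta}e^{\mu at}+\phi(\mu)\int_0^tD(s)\,ds.$$
Gronwall's lemma and $0\le\phi(\mu)-\mu a\le C\beta^2$ give (9).

Take $\beta=c_0\ell^4/L$ with $c_0$ small. Then $e^{C\beta^2T_N}N^{-\beta}\le e^{-c\ell^4}$, which gives the first part of (10).

For the second part, partition $[x_0,\infty)$ into $O(L^4)$ intervals $[y,y')$ on each of which $u_t$ varies by at most $L^{-4}$. By monotonicity, the error on such an interval is at most $L^{-4}$ plus the larger of the errors at $y$ and $y'-$. To the left of $x_0$, the error is at most $1-u_t(x_0)$ plus the error at $x_0$. ∎

## 4. The wave and its rigidity

Let $K(z)=\rho((z,\infty))/a$, and define
$$\Phi U=\min(1,K*U).$$
By Fubini's theorem,
$$K*U(x)=\int_0^\infty\rho*U(x+ar)\,dr. \tag{11}$$
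The function $k(z)=e^{\lambda z}K(z)$ satisfies $\int e^{\theta z}k(z)dz=1+\kappa(\theta)/(a(\lambda+\theta))$. So $k$ is a centred probability density with exponential moments.

We use two classical facts about the random walk with step density $k$.

* **Wiener–Hopf factorisation** [As, Ch. VIII]. We have $\delta_0-k=(\delta_0-k_-)*(\delta_0-k_+)$, where $k_+$ and $k_-$ are the ascending and descending ladder height laws. These are absolutely continuous probability laws on $(0,\infty)$ and $(-\infty,0)$, with exponential moments.
* **Stone's decomposition** [As, §VII.2]. If $S>0$ has a density and an exponential moment, its renewal measure on $[0,\infty)$ is $dy/\mathbb ES+\chi(dy)$, where $\int e^{\theta y}|\chi|(dy)<\infty$ for some $\theta>0$.

Following Spitzer's construction, which [DR] also uses, put $\mathcal U=\sum_{n\ge0}k_+^{*n}$. By the factorisation, $x\mapsto\mathcal U([0,x])$, extended by zero to $x<0$, equals its convolution with $k$ on $[0,\infty)$. Thus the probability density $w(x)=\mathrm{const}\cdot e^{-\lambda x}\mathcal U([0,x])$ satisfies $w=K*w$ on $[0,\infty)$.

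Let $W$ be the tail of $w$. Integrating gives $W=\Phi W$ and $K*W(0)=1$. By (11), $W(x-at)$ solves (1). Moreover
$$ce^{-\lambda x}\le w(x)\le C(1+x)e^{-\lambda x}\qquad(x\ge0). \tag{12}$$

Write $\|f\|_\mu=\sup_{x\in\mathbb R}e^{\mu x}|f(x)|$.

**Lemma 8.** There are $\mu\in[\lambda/2,\lambda)$ and $C$ with the following property. Let $U:\mathbb R\to[0,1]$ be nonincreasing, with $K*U(0)=1$.

1. If $\|U\|_\mu<\infty$, then $\|U-W\|_\mu\le C\|U-\Phi U\|_\mu$.
2. If $U=\Phi U$, then $U=W$.

*Proof.* (1) Let $-S$ have law $k_-$. Take $\theta=\lambda-\mu$ small enough for the exponential moments above. Put
$$\varepsilon=\|U-\Phi U\|_\mu,\qquad D=e^{\lambda\cdot}(\Phi U-W),\qquad E=e^{\lambda\cdot}\,K*(U-\Phi U).$$
Then $D=0$ on $(-\infty,0]$, $D(x)=O(e^{\theta x})$, and $|E(x)|\le C\varepsilon e^{\theta x}$. On $[0,\infty)$ we have $D-k*D=E$.

The function $f=D-k_+*D$ vanishes on $(-\infty,0]$. By the factorisation,
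$$f(x)-\mathbb Ef(x+S)=E(x)\qquad(x\ge0).$$
Convolving Stone's decomposition with $\delta_0-\mathrm{Law}(S)$ gives the identity
$$\delta_0=\chi*(\delta_0-\mathrm{Law}(S))+\mathbb P(S>y)\,dy/\mathbb ES$$
of measures on $[0,\infty)$. Integrate $f(x+\cdot)$ against it. For $x\ge0$,
$$f(x)=\int E(x+y)\chi(dy)+\frac{I(x)}{\mathbb ES},\qquad I(x)=\mathbb E\int_x^{x+S}f=I(0)-\int_0^xE.$$
Since $f(0)=0$, we get $|I(0)|\le C\varepsilon$, and hence $|f(x)|\le C\varepsilon e^{\theta x}$. Finally $D=\mathcal U*f$ and $\int e^{-\theta y}\mathcal U(dy)<\infty$. So $\|\Phi U-W\|_\mu\le C\varepsilon$, which proves (1).

(2) The function $V=e^{\lambda\cdot}U\ge0$ satisfies $V=k*V$ on $[0,\infty)$. Fix $y>1$. The walk with step density $k(-\cdot)$ is recurrent. So for large $x$, started from $x$, it visits $[x+y-1,x+y]$ before $(-\infty,0)$ with probability at least $1/2$.

On that interval $V\ge e^{-\lambda}V(x+y)$. Optional stopping therefore gives $V(x+y)\le2e^\lambda V(x)$ for large $x$. As $y$ is arbitrary, $V$ grows subexponentially. Thus $\|U\|_\mu<\infty$, and (1) applies. ∎

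## 5. Convergence of solutions to the wave

Both propositions in this section show that $v_t$ changes slowly in $t$, and then apply Lemma 8. The first adapts the entropy criterion for the Liouville property of random walks (see [KV]). Write $m(F)=\inf\{x:F(x)<1/2\}$ for the median.

**Proposition 9.** Let $T_n\to\infty$, and let $u^n$ be solutions such that

- (i) $\|u^n_0\|_\mu\le e^{o(T_n)}$ for each $\mu\in(0,\lambda)$;
- (ii) $u^n_{T_n}(aT_n+y_n)\ge1/2$ for some $y_n=o(T_n)$.

Then $d(u^n_{T_n},W)\to0$.

*Proof.* We drop the index $n$.

**Step 1.** Using only (i), we show that for fixed $\tau\in\mathbb R$ and any sequence $x=o(T)$,
$$u_T(aT+x)-u_{T+\tau}(a(T+\tau)+x)\to0. \tag{13}$$
By exchanging $T$ and $T+\tau$, it suffices to show that the upper limit is at most $0$. For this we may assume that $u_T(aT+x)$ is bounded away from zero.

Consider the martingale $M_s=1_{\{s<\zeta\}}v_{T-s}(Y_s)/v_T(x)$ from Lemma 4(3). Its entropy $\mathcal E(s)=\mathbb E[M_s\log M_s]$ is nonnegative and nondecreasing. For each small $\theta>0$, (i) gives $v_0(y)\le e^{o(T)+\theta y}$. By Jensen's inequality,
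$$\mathcal E(T)\le\log\mathbb EM_T^2\le o(T)+C\theta^2T.$$
Hence $\mathcal E(T)=o(T)$.

Fix an integer $j>|\tau|$ and $\delta>0$. By the pigeonhole principle, there are times $s=s_n\le T/2$ with $\mathcal E(s+2j)-\mathcal E(s)\to0$. This difference is the relative entropy of $M_{s+2j}\cdot\mathbb P$ with respect to $\mathbb P':=M_s\cdot\mathbb P$. Pinsker's inequality gives $\mathbb E|M_{s+2j}-M_s|\to0$.

Put $V=v_{T-s}(Y_s)$. By Doob's inequality for the $\mathbb P'$-martingale $M_{s+r}/M_s$, the event
$$G=\{v_{T-s-r}(Y_{s+r})\ge(1-\delta)V\text{ for all }0\le r\le2j\}$$
satisfies $\mathbb P'(G)\to1$. Under $\mathbb P'$, the increments of $Y$ after time $s$ keep their original law and are independent of the past.

Let $u'_t=u_{t+\tau}(\cdot+a\tau)$, a solution for $t\ge|\tau|$, so that $v'_t=v_{t+\tau}$. Let $\sigma$ be the minimum of $j$ and the first $r\ge0$ at which $(T-s-r,Y_{s+r})$ is saturated for $u'$. Since $u'$ increases with time, saturation can begin only at $r=0$ or at a jump, so this first time is attained. Put $V'=v'_{T-s-\sigma}(Y_{s+\sigma})$. Parts (3) and (1) of Lemma 4, with Jensen's inequality, give
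$$\Big(1-\frac{v'_T(x)}{v_T(x)}\Big)_+\le\mathbb E'\Big(1-\frac{v'_{T-s}(Y_s)}V\Big)_+\le\delta+\mathbb P'\big(V'<(1-\delta)V\big).$$

On $G\cap\{\sigma<j\}$ we have $V'=e^{\lambda Y_{s+\sigma}}\ge v_{T-s-\sigma}(Y_{s+\sigma})\ge(1-\delta)V$. On $\{\sigma=j\}$ we have $V'=v_{T-s-(j-\tau)}(Y_{s+j})$. If $Y_{s+j}$ were replaced by $Y_{s+j-\tau}$, this too would be at least $(1-\delta)V$ on $G$. Thus
$$\mathbb P'\big(V'<(1-\delta)V\big)\le2\mathbb P'(G^c)+\|\mathrm{Law}(X_j)-\mathrm{Law}(X_{j-\tau})\|_{TV}.$$
The last term tends to $0$ as $j\to\infty$. Indeed, by Prokhorov's theorem, the central limit theorem holds in total variation for nonsingular step laws of finite variance. Letting $n\to\infty$, then $j\to\infty$ and $\delta\to0$, proves (13).

**Step 2.** By (i) and Lemma 4(1), $u_T(aT+x)\le e^{o(T)+C\theta^2T-(\lambda-\theta)x}$. With (ii), this gives $m(u_T)=aT+o(T)$.

By Helly's theorem, every subsequence has a further subsequence along which $u_T(m(u_T)+\cdot)$ converges everywhere to a nonincreasing function $U$. We have $U\ge1/2$ on $(-\infty,0)$ and $U\le1/2$ on $(0,\infty)$. By (13), $u_{T-s}(m(u_T)+x)\to U(x+as)$ for all $s,x$. Passing to the limit in (1) on $[T-r,T]$ gives
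$$U(x)=\min\Big(1,\ U(x+ar)+\int_0^r\rho*U(x+as)\,ds\Big).$$
Letting $x\to\infty$ shows that $U(\infty)=0$. Letting $r\to\infty$ then gives $U=\Phi U$.

By (11), $K*U$ is finite and continuous, and it takes the value $1$. By Lemma 8(2), $U$ is a translate of $W$. The convergence is uniform, because the functions are monotone and $W$ is a continuous probability tail. ∎

**Proposition 10.** There is $C$ such that, if $T\ge C$, $\log T\le H\le T^{1/4}$, $u_0\le e^{-\lambda\cdot}$ and $u_T(aT-H)\ge1/2$, then
$$d(u_T,W)\le CH^3/T.$$

*Proof.* By Lemma 4(1), $v\le1$, so saturated points have $x\le0$. Put
$$\delta=e^{-(\lambda+3)H},\qquad s=c_1T/H^2,\qquad\theta=\sqrt{H/s},\qquad R=C_1\sqrt{Hs}.$$
We choose $C_1$ large and then $c_1$ small. Note that $\theta R=C_1H$, $\theta^2s=H$ and $T/R^2=H/(c_1C_1^2)$. As $T\to\infty$, the quantities $\theta$, $R/s$, $H/R$ and $s/T$ tend to $0$, uniformly in $H$.

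**Step 1: away from the front.** We claim that, with $\varepsilon=C_2H^3/T$ for a suitable $C_2$,
$$v_{t+\tau}(x)\le(1+\varepsilon)v_t(x)+C\delta\qquad(|\tau|\le1) \tag{14}$$
whenever $t\ge T/4$ and $|x|\ge R$. For $x\le-R$ this follows from $v\le e^{\lambda x}\le\delta$.

Let $x\ge R$. By Lemma 4(1) and (3),
$$|v_{t+\tau}(x)-P_{s+\tau}v_{t-s}(x)|\le\mathbb P\big(\sup_{r\le s+1}|X_r|\ge R\big)\le\delta\qquad(|\tau|\le1).$$
Writing a tail as a mixture of translates of $h$, we obtain
$$P_{s+\tau}v_{t-s}(x)=\int g_{s+\tau}(x-y)\,\pi(dy).$$
Here $e^{-\lambda y}\pi(dy)$ is the measure with tail $u_{t-s}(\cdot+a(t-s))$. Since $v\le1$, $\pi$ gives mass at most $e^\lambda$ to each interval $(j,j+1]$.

By (5), the range $|x-y|>R$ contributes at most $C\theta^{-1}e^{-(C_1-C)H}\le\delta$. On the remaining range, Lemma 5 gives $g_{s+\tau}\le(1+\varepsilon)g_s$. This proves the claim.

**Step 2: everywhere.** Let $t\ge T/2$ and $x\in\mathbb R$. Apply Lemma 4(2) to $(v_{\cdot+\tau}-(1+\varepsilon)v_\cdot)_+$, which is at most $1$. Stop $Y$ at the first integer time it is outside $[-R,R]$, or at time $T/4$ if that comes first. By (4), the second alternative has probability at most $Ce^{-cT/R^2}\le\delta$. So (14) holds for all $x$ when $t\ge T/2$.

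Iterating in both time directions gives
$$|v_{T-r}-v_T|\le C(1+r)e^{\varepsilon r}(\varepsilon v_T+\delta)\qquad(0\le r\le T/2). \tag{15}$$

**Step 3: an approximate wave.** Put $U=u_T(aT+\cdot)$ and $\Psi=\varepsilon U+\min(1,\delta e^{-\lambda\cdot})$. By (15) and $0\le u\le1$,
$$|u_{T-r}(aT+x)-U(x+ar)|\le C(1+r)e^{\varepsilon r}\Psi(x+ar).$$
Equation (1) gives
$$U(x)=\min\Big(1,\ u_{T/2}(aT+x)+\int_0^{T/2}\rho*u_{T-r}(aT+x)\,dr\Big).$$
Both $u_{T/2}(aT+x)$ and $\int_{T/2}^\infty\rho*U(x+ar)\,dr$ are at most $e^{-\lambda x-\lambda aT/2}\le\delta e^{-\lambda x}$. Comparing with (11),
$$|U-\Phi U|(x)\le2\Psi(x)+C\int_0^\infty(1+r)e^{\varepsilon r}\rho*\Psi(x+ar)\,dr. \tag{16}$$

Since $U(-H)\ge1/2$ and $\rho*U\ge pU$, there is $y\ge-H-2a/p$ with $K*U(y)=1$. Put $U_y=U(y+\cdot)$ and take $\mu$ from Lemma 8. Then $\|U_y\|_\mu<\infty$, and
$$\|\Psi(y+\cdot)\|_\mu\le\varepsilon\|U_y\|_\mu+(\delta e^{-\lambda y})^{\mu/\lambda}\le\varepsilon(\|U_y\|_\mu+C).$$
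For large $T$ we have $\varepsilon\le\mu a/2$. So (16), Lemma 8(1) and (12) give
$$\|U_y-W\|_\mu\le C\varepsilon\big(\|U_y-W\|_\mu+1\big).$$
Hence $\|U_y-W\|_\mu\le C\varepsilon$ for large $T$. This bounds $|U_y-W|$ by $C\varepsilon$ on $[0,\infty)$. For $x<0$ we have $1=W(x)\ge U_y(x)\ge U_y(0)\ge1-C\varepsilon$. ∎

## 6. The particle front keeps up

Put
$$Z_t=N^{-1}\sum_ie^{\lambda(\eta_t(i)-at)}.$$
Since $\phi(\lambda)=\lambda a$ and removals decrease the sum, $Z$ is a supermartingale. Also $F^N_t(x+at)\le Z_te^{-\lambda x}$.

**Lemma 11.** We have $\mathbb P(\gamma^N_t\le at-\ell^3)\le L^{-4}$ in each of the following cases:

1. $Z_0=1$ and $t=L^2$.
2. At least $N/4$ particles start in $[-\ell,\infty)$, and $L/4\le t\le L^2$.

*Proof.* For real $n\in[1,N]$, say that the system is in state $[n,y]$ at time $s$ if at least $n$ particles lie in $[y+as,\infty)$. Call $y+\lambda^{-1}\log n$ the *score* of this state. We use two moves, each of deterministic duration.

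**Growth move.** Let $M\ge1$ and $s=p^{-1}\log(4ML^6)$. In time $s$, the state $[n,y]$ leads to $[\min(N,nM),\,y-as]$, except with probability $L^{-6}$.

Indeed, the number of particles in a fixed right half-line dominates a Yule process of rate $p$ stopped at $N$. At time $s$, the unstopped Yule process is a sum of $\lceil n\rceil$ geometric variables of mean $e^{ps}$. If the sum is below $nM$, at least half of them are below $2M$. By Markov's inequality, this has probability at most $4Me^{-ps}$.

**Spreading move.** Put $t(n)=c_1(\log n)^2/\ell$, with $c_1$ small. Suppose that
$$e^{\ell^2}\le n\le n'\le N,\qquad \ell\le s\le t(n),\qquad\log(n'/n)\le\lambda\sqrt s.$$
Then in time $s+s_1$, where $s_1=O(\ell)$ depends only on $N$ and $\rho$, the state $[n,y]$ leads to a state $[n',y']$ whose score is lower by at most $C\ell$. The exceptional probability is at most $2L^{-6}$.

To prove this, by monotonicity take $y=0$ and $F^N_0=u_0=qh$, with $q=\lceil n\rceil/N$. Put $z=\max(\lambda^{-1}\log(n'/n),A\log s)\le\sqrt s$. Then $n'/N\le qe^{\lambda z}\le2s^{\lambda A}$, and Lemma 6 gives
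$$u_s(as-z)\ge L^{-C_0}qe^{\lambda z},$$
with $C_0$ independent of $c_1$.

Apply (9) with $\beta=\log n/(2Ct(n))\le1/2$, where $C$ is the constant in (9). This gives
$$\mathbb E|F^N_s-u_s|(as-z)\le CL^2e^{C\beta^2t(n)}n^{-\beta}qe^{\lambda z}=CL^{2-1/(4Cc_1)}qe^{\lambda z}.$$
For small $c_1$, Markov's inequality shows that $NF^N_s(as-z)\ge L^{-C_0}n'/2$, except with probability $L^{-6}$. Finish with a growth move with $M=2L^{C_0}$.

**Case 1.** Since $Z_0=1$ and $\sum_{n\le N}1/n\le1+L$, some $n$ satisfies $ne^{\lambda\eta_0(n)}\ge N/(1+L)$. So we start in a state with score at least $L/\lambda-C\ell$.

Make a growth move with $M=e^{\ell^2}$, which costs $O(\ell^2)$ in time and in score. Then make spreading moves with $s=t(n)$ and the largest allowed $n'$. Each multiplies $\log n$ by $1+\lambda\sqrt{c_1/\ell}$, until $n$ reaches $N$. This takes $O(\ell^{3/2})$ moves. Summing a geometric series, their total duration is $O(L^2/\sqrt\ell)$.

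**Case 2.** One growth move with $M=4$ gives the state $[N,-C\ell]$ in time $O(\ell)$.

In both cases the time remaining until $t$ lies in $[L/8,L^2]$. Divide it into $O(\ell)$ equal pieces with length in $[L/8,t(N)]$. On each piece make a spreading move with $n=n'=N$. At time $t$ we are in the state $[N,-C\ell^{5/2}]$, except with probability $O(\ell^{3/2}L^{-6})$. ∎

## 7. Proofs of Theorems 2 and 3

**Lemma 12.** If $t\ge T_N$, $\mathbb EZ_0\le1$ and $\mathbb P(\gamma^N_t\le at-\ell^3)\le2L^{-4}$, then
$$\mathbb E\,d(F^N_t,W)\le C\ell^{13}/L^2.$$

*Proof.* Write $T=T_N$ and $x_0=aT-\ell^3$. Let $u$ be the solution started from the random tail $F^N_{t-T}(a(t-T)+\cdot)$, and put $F=F^N_t(a(t-T)+\cdot)$.

The event $G=\{Z_{t-T}\le L^4\}$ has probability at least $1-L^{-4}$. On $G$, (10) applies conditionally on the configuration at time $t-T$. Since $\mathbb P(F(x_0)<1)\le2L^{-4}$, its first part gives
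$$\mathbb E[1-u_T(x_0);G]\le3L^{-4}.$$
Its second part then gives $\mathbb E\|F-u_T\|\le CL^{-4}$.

Outside an event of probability $CL^{-4}$, we also have $u_0\le L^4e^{-\lambda\cdot}$ and $u_T(x_0)\ge1/2$. Translate $u$ by $4\ell/\lambda$ and apply Proposition 10 with $H=2\ell^3$. This gives $d(u_T,W)\le C\ell^9/T=C\ell^{13}/L^2$. ∎

**Lemma 13.** For any initial configuration in $\mathbb R^N$ and any $t$, both
$$\mathbb E\|F^N_{t+1}(\gamma^N_{t+1}+\cdot)-W\|\quad\text{and}\quad\mathbb E\big(a-m(F^N_{t+1})+m(F^N_t)\big)_+$$
are at most $C\big(\mathbb E\,d(F^N_t,W)+N^{-1/2}\big)$.

*Proof.* By conditioning and translating, assume that $t=0$ and $\|F^N_0-W\|\le d(F_0^N,W)+N^{-1/2}$. Let $u_s=W(\cdot-as)$ and
$$\Delta=\|F^N_0-W\|+\|\hat F^N_1-\hat u_1\|.$$
By Section 2, $\mathbb E\Delta\le C(d(F^N_0,W)+N^{-1/2})$.

By (11), $\hat u_1(a)=K*W(0)=1$. The function $\hat u_1-W$ is nonincreasing, and $\gamma^N_1=\inf\{x:\hat F^N_1(x)<1\}$. So when $\Delta\le c$, the lower bound in (12) gives
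$$|\gamma^N_1-a|+|m(F^N_1)-m(F^N_0)-a|\le C\Delta.$$
As $W$ is Lipschitz, both random variables in the statement are then at most $C\Delta$. When $\Delta>c$, use that they are bounded by $1$ and $a$ respectively, since the median never decreases. ∎

### Theorem 3: upper bound

Let $t\ge L^2$. Restart the system at time $t-L^2$, and translate it so that $Z_0=1$. Lemmas 11(1) and 12 give
$$\mathbb E\,d(F^N_t,W)\le C\ell^{13}/L^2\qquad(t\ge L^2). \tag{17}$$
Lemma 13 converts this into the stated bound.

### Theorem 3: lower bound

We first show that
$$\limsup_{t\to\infty}\eta_t(1)/t\le a-c/L^2\quad\text{a.s.} \tag{18}$$
As in [BG], the idea is to compare with a killed branching random walk.

Start all particles at $0$, so that $Z_0=1$. Let $n=\lceil C_3L^3\rceil$ with $C_3$ large, and let $\sigma$ be the first integer $j$ with $Z_j\le N^{-2}$. Use the maximal inequality for $Z$, and apply Lemma 11(1) at each integer time. Outside an event of probability $1/N+(n+1)L^{-4}$, we get $\sup_tZ_t\le N$ and
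$$\gamma^N_{j+L^2}-a(j+L^2)>\lambda^{-1}\log Z_j-\ell^3\qquad(0\le j\le n).$$
If also $\sigma>n$, then at each time $t=j+L^2$, $0\le j\le n$, all particles lie within $R=3L/\lambda$ of $at$.

In that case the branching random walk without selection has a line of descent that lies within $R$ of $at$ at all these times. By the many-to-one formula and (4), the expected number of such lines is
$$N\,\mathbb E\big[e^{\lambda X_{n+L^2}};\ |X_{j+L^2}|\le R\text{ for }0\le j\le n\big]\le CN^4e^{-cn/R^2}\le1/N.$$
Hence $\mathbb P(\sigma\le n)\ge3/4$.

By Jensen's inequality, $\log Z$ is a supermartingale. Therefore
$$\mathbb E\log Z_n\le\mathbb E\log Z_{\sigma\wedge n}\le-2L\,\mathbb P(\sigma\le n)+\mathbb EZ_n\le-\tfrac32L+1,$$
and so
$$\lambda\,\mathbb E(\eta_n(1)-an)\le L+\mathbb E\log Z_n\le-L/3.$$
For an arbitrary initial configuration, move all particles to the position of the rightmost one at times $0,n,2n,\dots$. By monotonicity this dominates the original system. The law of large numbers now gives (18).

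Since $m(F^N_t)\le\eta_t(1)$, (18) and Fatou's lemma yield
$$\liminf_{n\to\infty}\frac1n\sum_{j<n}\mathbb E\big(a-m(F^N_{j+1})+m(F^N_j)\big)_+\ge c/L^2.$$
The lower bound follows from Lemma 13, because $N^{-1/2}=o(L^{-2})$. ∎

### Theorem 2: the equivalences

For i.i.d. initial positions, $\mathbb E\|F_0^N-u_0\|\le CN^{-1/2}$ by the Dvoretzky–Kiefer–Wolfowitz inequality. So Theorem 1 gives
$$\mathbb E\sup_{t\le L/4}\|F^N_t-u_t\|\le CN^{-1/4}\sqrt L. \tag{19}$$
By Chebyshev's inequality and Lemma 11(2),
$$\mathbb P(\gamma^N_t\le at-\ell^3)\le2L^{-4}\qquad(L/4\le t\le L^2). \tag{20}$$

**(a) ⇒ (b).** By (17),
$$\limsup_{t\to\infty}d(u_t,W)\le\sup_t\mathbb E\,d(F^N_t,u_t)+C\ell^{13}/L^2.$$
Let $N\to\infty$.

**(b) ⇒ (c).** By (b), (12) and the Lipschitz property of the flow, $m(u_{t+1})-m(u_t)\to a$. Hence $m(u_t)/t\to a$.

Suppose that (c) fails. Then there are $0<\mu_1<\mu_2<\lambda$ and $y_n\to\infty$ with $u_0(y_n)\ge e^{-\mu_1y_n}$. Fix a large $t_0$ and put $z=\sqrt{t_0}$. By Lemma 6,
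$$u_s(y)\ge q\quad\Longrightarrow\quad u_{s+t_0}(y+at_0-z)\ge\min(t_0^{-A},qe^{\mu_2z}).$$
After $j=\lceil\mu_1y_n/(\mu_2z)\rceil$ steps we get $u_{jt_0}(y_n+j(at_0-z))\ge t_0^{-A}$. By (7), this value reaches $1$ within a further bounded time. Hence
$$\limsup_{t\to\infty}\frac{m(u_t)}t\ge a+\frac z{t_0}\Big(\frac{\mu_2}{\mu_1}-1\Big)>a,$$
a contradiction.

**(c) ⇒ (a).** Proposition 9 and (8) give (b). In view of (17) and (19), it remains to show that $d(F^N_t,W)\to0$ in probability along any sequence $t=t_N\in[L/4,L^2]$.

Put $T=L/4$. For each $\mu\in(0,\lambda)$,
$$Z_0\le N^{\lambda/\mu-1}\Big(N^{-1}\sum_ie^{\mu\eta_0(i)}\Big)^{\lambda/\mu}.$$
By (c) and the supermartingale property, there are numbers $0\le b_N=o(L)$ such that $\mathbb P(Z_{t-T}\le e^{b_N})\to1$.

Let $u'$ be the solution started from $F^N_{t-T}(a(t-T)+\cdot)$. By Theorem 1 and (20), with probability tending to $1$ we have
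$$\|F^N_t(a(t-T)+\cdot)-u'_T\|\le1/L,\qquad u'_T(aT-\ell^3)\ge1/2,$$
and $\|u'_0\|_\mu\le e^{b_N}$ for all $\mu\in(0,\lambda)$. Proposition 9 applies to every sequence of solutions with the last two properties. So $d(u'_T,W)\to0$ uniformly on these events, which proves (a).

### Theorem 2: the rates

Translate so that $\int e^{\lambda x}\nu(dx)=1$. Then $\mathbb EZ_0=1$ and $u_0\le e^{-\lambda\cdot}$. By (8), Proposition 10 applies with $H=C\log t$ and gives $d(u_t,W)\le C(\log t)^3/t$. The lower bound in Theorem 2 now follows from the lower bound in Theorem 3.

For the upper bound, consider three ranges of $t$.

* For $t\le L/4$, use (19).
* For $L/4\le t\le T_N$, (8) gives $u_t(at-\ell^3)=1$. So (10) gives $\mathbb E\|F^N_t-u_t\|\le CL^{-4}$.
* For $t\ge T_N$, we have $d(u_t,W)\le C\ell^7/L^2$. Also $\mathbb E\,d(F^N_t,W)\le C\ell^{13}/L^2$, by (20) and Lemma 12 if $t\le L^2$, and by (17) otherwise.

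This completes the proof. ∎

## References

[As] S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.

[At] R. Atar, A Durrett–Remenik particle system in $\mathbb R^d$, *Stochastic Process. Appl.* 192 (2026), 104789.

[BF] J. Bérard and B. Frénais, Hydrodynamic limit of N-branching Markov processes, arXiv:2311.12453.

[BG] J. Bérard and J.-B. Gouéré, Brunet–Derrida behavior of branching-selection particle systems on the line, *Comm. Math. Phys.* 298 (2010), 323–342.

[BPT] J. Berestycki, S. Penington and O. Tough, Convergence and front position for an FKPP-type free boundary problem, arXiv:2511.23457.

[BT] J. Berestycki and O. Tough, Selection principle for the $N$-BBM, arXiv:2407.05792.

[DFPS] A. De Masi, P. A. Ferrari, E. Presutti and N. Soprano-Loto, Hydrodynamics of the $N$-BBM process, arXiv:1707.00799.

[DR] R. Durrett and D. Remenik, Brunet–Derrida particle systems, free boundary problems and Wiener–Hopf equations, *Ann. Probab.* 39 (2011), 2043–2078; corrected arXiv version, 2023.

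[KV] V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, *Ann. Probab.* 11 (1983), 457–490.
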